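\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Spf}{{\rm Spf}}
\newcommand{\Wt}{{\mb W}}

\title{Structured ring spectra and Hasse--Witt matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lawson's theorem that a nilpotent display in matrix form, \'etale over projective space, functorially determines an even-periodic $E_\infty$ ring spectrum. The hypothesis of Lurie's realization theorem is read off from the kernel of the Hasse--Witt matrix. The proof uses neither the Zink--Lau equivalence of categories nor the deformation theory of displays, and it involves no calculation with Witt vectors.
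\end{abstract}

\section{Introduction}

An even-periodic ring spectrum has a formal group, and it is a basic problem to decide which formal groups come from $E_\infty$ rings. Goerss, Hopkins and Miller showed that the Lubin--Tate formal groups do \cite{goersshopkins}. Lurie extended this to the formal parts of $1$-dimensional $p$-divisible groups that are universal deformations \cite{lurie}; see also \cite{goerss,davies}.

Lawson turned Lurie's theorem into a construction whose input is a matrix \cite[Theorem 5.2]{lawson}. A suitable $B\in\GL_h(\Wt(R))$ defines a display in the sense of Zink \cite{zink}, and hence a $p$-divisible group $\mb G$ of dimension $1$. The last column of $B$ defines a map $\Phi\colon\Spf(R)\to\mb P^{h-1}$. Lawson's theorem says that if $\Phi$ is \'etale, then the formal part of $\mb G$ is functorially realized by an $E_\infty$ ring with $\pi_0=R$.

What has to be proved is that the condition on $\Phi$ makes $\mb G$ a universal deformation. Lawson uses the equivalence of Zink and Lau \cite{zink,lau} to replace deformations of $\mb G$ by deformations of $B$. He then computes the matrices over $\Wt(k[\epsilon])$ lifting a given one, modulo all changes of coordinates. He also points to Zink's classification of deformations by lifts of the Hodge filtration, which offers a second route through the crystal of the display.

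Our purpose is to show that no such classification is needed. It is enough to have an invariant that detects nontrivial first-order deformations, since a dimension count does the rest. The Hasse--Witt matrix is such an invariant. Its kernel cannot move in a trivial deformation, because Frobenius kills $\epsilon$. On the other hand, a vector in its kernel is a multiple of the last column of $B$. So $\Phi$ cannot move either. This is Proposition~\ref{prop:key}, and it replaces both the equivalence of categories and the Witt vector calculation.

Detecting versality by the Hasse--Witt matrix is not a new idea. In height $2$ it goes back to Igusa's theorem that the Hasse invariant has simple zeros \cite{igusa}. The closest earlier result is due to Tian \cite[Proposition 4.11]{tian}, who gives a versality criterion of this kind for deformations of connected groups over an algebraically closed field. His proof uses that Frobenius is horizontal for the connection on the Dieudonn\'e crystal, and our remark about $\epsilon$ is an elementary form of that fact. The argument here needs no connection, works over any field and for groups with an \'etale part, and recovers Lawson's map $\Phi$ directly.

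We retain three background results that Lawson also uses: Zink's construction of a $p$-divisible group from a display, the dimension of the deformation space of a $p$-divisible group, and Lurie's theorem. The last is the only topological input in either proof, and we make no claim to simplify it. None of the three relates $\Phi$ to the deformations of $\mb G$, and we quote no result from \cite{lawson}.

Section~\ref{sec:displays} recalls displays in matrix form and identifies their Hasse--Witt matrices. Section~\ref{sec:deform} contains the first-order argument and a standard lemma on complete rings. In section~\ref{sec:spectra} we state Lurie's theorem and deduce Lawson's, as Theorem~\ref{thm:main}.

\medskip
{\bf Notation}. Fix a prime $p$ and an integer $h\geq2$. The ring of $p$-typical Witt vectors of $A$ is $\Wt(A)$, and $I_A$ is the kernel of the projection $w_0\colon\Wt(A)\to A$. We write $k[\epsilon]$ for $k[\epsilon]/(\epsilon^2)$. A $p$-divisible group $\mb G$ has Serre dual $\mb G^\vee$, formal part $\mb G^{for}$, and module of invariant $1$-forms $\omega_{\mb G}$. Maps of formal $\mb Z_p$-algebras are continuous.

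\section{Displays}
\label{sec:displays}

We follow the conventions of \cite{lawson}. Let $A$ be a ring in which $p$ is nilpotent, let $B\in\GL_h(\Wt(A))$, and write $B^{-1}=(b_{ij})$. The display $(P,Q,F,V^{-1})$ of dimension $h-1$ with \emph{matrix form} $B$ has $P$ free over $\Wt(A)$ on $e_1,\ldots,e_h$. Its submodule is $Q=I_AP+\Wt(A)e_h$, and its Frobenius-semilinear operators are determined by
\[
Fe_j=\sum_i b_{ij}e_i\quad(j<h),\qquad V^{-1}e_h=\sum_i b_{ih}e_i.
\]
Thus $P/Q$ is free over $A$ on $e_1,\ldots,e_{h-1}$, and $Q/I_AP$ is free on $e_h$. A \emph{change of coordinates} between two matrix forms is an isomorphism between their displays.

Put $C=w_0(B)\in\GL_h(A)$. The display is \emph{nilpotent} when the corner entry $C_{hh}$ is nilpotent. The last column $Ce_h$ of $C$ defines a point
\[
\Phi(B)=[C_{1h}:\cdots:C_{hh}]\in\mb P^{h-1}(A).
\]

\begin{thm}[Zink]
\label{thm:zink}
There is a functor, compatible with base change, that assigns to a nilpotent display $(P,Q,F,V^{-1})$ over $A$ a formal $p$-divisible group $X$ whose height is the rank of $P$. It has the following properties.
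\begin{enumerate}
\item[(a)] There is a natural isomorphism $\Lie(X)\cong P/Q$. If $pA=0$, the differential of the Verschiebung $X^{(p)}\to X$ is the linearization of the operator induced by $F$ on $P/Q$.
\item[(b)] There is a natural isomorphism $\omega_{X^\vee}\cong Q/I_AP$.
\end{enumerate}
\end{thm}

The functor is constructed in \cite[Theorem 81, Corollary 89]{zink}. For (a) see \cite[(158), Example 23, Proposition 87]{zink}. Part (b) is the comparison of Hodge filtrations in \cite[Theorem 94]{zink}, see also \cite[Lemma 2.20]{daniels}; we use it only to identify $\pi_2$ at the very end. We do not need the functor to be full, faithful, or essentially surjective.

The $p$-divisible group \emph{associated} to $B$ is $\mb G=X^\vee$. It has height $h$ and dimension $1$. When $pA=0$, the matrix $H$ of the differential in (a) is the \emph{Hasse--Witt matrix} of $\mb G$. By the formula for $F$, it is the upper left $(h-1)\times(h-1)$ block of $C^{-1}$. For $y\in A^{h-1}$, the first $h-1$ entries of $C^{-1}\binom{y}{0}$ therefore form the vector $Hy$, and so
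\begin{equation}
\label{eq:kernel}
Hy=0\quad\Longleftrightarrow\quad \binom{y}{0}\text{ is a multiple of }Ce_h.
\end{equation}

Now let $R$ be a Noetherian ring, complete with respect to an ideal $J$ containing $p$. We may and do take $J$ to be radical, so that it consists of all topologically nilpotent elements. A matrix form $B$ over $R$ is nilpotent if it is so over every $R/J^n$. The groups over these quotients then come from a unique $p$-divisible group $\mb G$ over $R$ \cite[II.4.16]{messing}, and (b) passes to the limit. The last column gives a map $\Phi\colon\Spf(R)\to\mb P^{h-1}_{\mb Z_p}$.

Finiteness conventions are left implicit in \cite{lawson}. When we say that $\Phi$ is \emph{\'etale}, we mean that $R$ is as above and $\Phi$ is formally \'etale. This includes every affine formal scheme \'etale over a formal completion of $\mb P^{h-1}_{\mb Z_p}$, as well as the Lubin--Tate rings of all perfect fields.

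\section{Deformation theory}
\label{sec:deform}

A $p$-divisible group over $k[\epsilon]$ is a \emph{trivial deformation} if it is isomorphic to the base change of its reduction along $k\to k[\epsilon]$, by an isomorphism that is the identity modulo $\epsilon$.

\begin{prop}
\label{prop:key}
Let $k$ be a field of characteristic $p$, and let $B$ be a nilpotent matrix form over $k[\epsilon]$. If the associated $p$-divisible group is a trivial deformation, then the tangent vector $\Phi(B)\in\mb P^{h-1}(k[\epsilon])$ is zero.
\end{prop}

\begin{proof}
Let a subscript $0$ denote reduction modulo $\epsilon$. By duality there is an isomorphism $X\to X_0\otimes_k k[\epsilon]$ lifting the identity. Its differential is a matrix $a\equiv1\pmod\epsilon$, so the matrix $a^{(p)}$ of $p$th powers of its entries is the identity. Naturality of the Verschiebung gives
\[
aH=H_0\,a^{(p)}=H_0.
\]
By nilpotence, the last column of $C_0$ is $\binom{y}{0}$ for some nonzero $y\in k^{h-1}$. By (\ref{eq:kernel}) over $k$ we have $H_0y=0$, and hence $Hy=0$. By (\ref{eq:kernel}) over $k[\epsilon]$ we get $\binom{y}{0}=\lambda\,Ce_h$ for some $\lambda\in k[\epsilon]$, which is a unit because $y\neq0$. So $\Phi(B)$ is the constant point $[y:0]$.
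\end{proof}

The passage from tangent spaces to rings is routine, and we include it for completeness. Let $R_0$ be a Noetherian $\mb F_p$-algebra. A \emph{thickening} of $R_0$ is a Noetherian ring $S$ with a surjection $S\to R_0$, such that $S$ is complete with respect to the kernel. Maps of thickenings are ring maps over $R_0$. For a point $x\in\Spec(R_0)$ with residue field $k$, let $T_x(S)$ be the $k$-vector space of derivations $S\to k$. Equivalently, this is the set of ring maps $S\to k[\epsilon]$ lifting $S\to k$. All such maps are continuous.

\begin{lem}
\label{lem:rings}
Let $\rho\colon U\to R$ be a map of thickenings of $R_0$.
\begin{enumerate}
\item[(a)] If $\rho^*\colon T_x(R)\to T_x(U)$ is injective for all $x$, then $\rho$ is surjective.
\item[(b)] If $\rho^*$ is bijective for all $x$ and $\Spf(R)$ is formally smooth over $\mb Z_p$, then $\rho$ is an isomorphism.
\end{enumerate}
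\end{lem}

\begin{proof}
Let $K\subset U$ and $J\subset R$ be the kernels of the maps to $R_0$.

(a) Let $N$ be the cokernel of $K/K^2\to J/J^2$. The ring $R/(\rho(K)R+J^2)$ is a square-zero extension of $R_0$ by $N$, and it is split by $U/K=R_0$. Projection to $N$ is thus a surjective derivation $R\to N$ that kills $\rho(U)$. If the finitely generated $R_0$-module $N$ were nonzero, it would surject onto a residue field, giving a nonzero element of $\ker\rho^*$. So $N=0$, and $\rho$ is surjective on associated graded rings. By completeness, $\rho(K^n)=J^n$ for all $n\geq0$.

(b) Since $\rho(K^n)=J^n$, the maps
\[
U/K^{n+1}\to U/K^n\times_{R/J^n}R/J^{n+1}\qquad(n\geq1)
\]
are surjective, with square-zero kernel. Starting from $R\to R_0=U/K$, formal smoothness therefore gives compatible maps $R\to U/K^n$ lifting the projections $R\to R/J^n$. Their limit is a map of thickenings $s\colon R\to U$ with $\rho s={\rm id}$. Then $s^*$ is inverse to $\rho^*$, so $s$ is surjective by (a). Hence $\rho$ is an isomorphism.
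\end{proof}

\section{Associated spectra}
\label{sec:spectra}

A $p$-divisible group $\mb G_0$ over an $\mb F_p$-algebra $R_0$ is \emph{nonstationary} if, for each residue field $k$ of $R_0$, every nonzero derivation $R_0\to k$ pulls $\mb G_0$ back to a nontrivial deformation over $k[\epsilon]$. The ring $R_0$ is \emph{$F$-finite} if its Frobenius map is finite.

\begin{thm}[Lurie]
\label{thm:lurie}
Let $R_0$ be a reduced, $F$-finite, Noetherian $\mb F_p$-algebra, and let $\mb G_0$ be a nonstationary $p$-divisible group of dimension $1$ over $R_0$.
\begin{enumerate}
\item[(a)] There are a thickening $U$ of $R_0$ and a lift $\mb G_U$ of $\mb G_0$ with the following property. Let $A$ be a Noetherian ring, complete with respect to a radical ideal $I$, and let $\mu\colon R_0\to A/I$ be a ring map. Then every lift of $\mu^*\mb G_0$ to $A$ is isomorphic, as a lift and in a unique way, to the pullback of $\mb G_U$ along a unique map $U\to A$ covering $\mu$.
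\item[(b)] There is an even, weakly periodic $E_\infty$ ring $E$ with $\pi_0E\cong U$ and formal group $\mb G_U^{for}$. In particular $\pi_2E\cong\omega_{\mb G_U}$.
\end{enumerate}
The ring $E$ and these identifications are functorial in $(R_0,\mb G_0)$, for ring maps $\mu\colon R_0\to R_0'$ equipped with an isomorphism $\mu^*\mb G_0\cong\mb G_0'$.
\end{thm}

This is \cite[Theorems 3.4.1 and 6.0.3, Proposition 4.3.23]{lurie}. There $U$ is $\pi_0$ of the spectral deformation ring of $\mb G_0$, and $E$ is the orientation classifier over that ring. Functoriality comes from the universal properties that define these two objects.

We also need Grothendieck's theorem that, over any field $k$ of characteristic $p$, the first-order deformations of a $p$-divisible group of height $h$ and dimension $d$ form a vector space of dimension $d(h-d)$ \cite[Th\'eor\`eme 4.4]{illusie}.

Let $\mathcal D$ be the category of pairs $(R,B)$, where $R$ is a formal $\mb Z_p$-algebra and $B$ is a nilpotent matrix form over $R$ such that $\Phi\colon\Spf(R)\to\mb P^{h-1}_{\mb Z_p}$ is \'etale. A morphism $(R,B)\to(R',B')$ is a map $g\colon R\to R'$ together with a change of coordinates $\phi$ from $g^*B$ to $B'$. By Theorem~\ref{thm:zink} and duality, it induces an isomorphism $g^*\mb G\cong\mb G'$ of the associated groups, compatibly with composition.

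\begin{thm}[Lawson]
\label{thm:main}
There is a functor $(R,B)\mapsto E(R,B)$ from $\mathcal D$ to even-periodic $E_\infty$ ring spectra such that $E(R,B)$ has $\pi_0\cong R$, $\pi_2\cong Q/I_RP$, and formal group $\mb G^{for}$. The map attached to a morphism $(g,\phi)$ induces $g$ on $\pi_0$, and on formal groups it induces the isomorphism $g^*\mb G^{for}\cong(\mb G')^{for}$ determined by $\phi$.
\end{thm}

\begin{proof}
Let $J$ be the radical ideal of definition of $R$, put $R_0=R/J$, and let $\mb G_0$ be the reduction of $\mb G$. Since $\Phi$ is formally \'etale, $\Spf(R)$ is formally smooth over $\mb Z_p$, and each $T_x(R)$ maps isomorphically to the tangent space of $\mb P^{h-1}$ at $\Phi(x)$. So $\dim T_x(R)=h-1$, and Proposition~\ref{prop:key} shows that
\begin{equation}
\label{eq:nontrivial}
t^*\mb G\text{ is a nontrivial deformation for every nonzero }t\in T_x(R).
\end{equation}
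As $T_x(R_0)\subset T_x(R)$, the group $\mb G_0$ is nonstationary.

The ring $R_0$ is $F$-finite. This is clear if it is of finite type over a perfect field. In general $\Spec(R_0)\to\mb P^{h-1}$ is formally unramified, so $\Omega_{R_0/\mb F_p}$ is finitely generated, and a Noetherian $\mb F_p$-algebra with this property is $F$-finite \cite[Proposition 1]{fogarty}.

Theorem~\ref{thm:lurie} now provides $U$, $\mb G_U$ and $E$, and we set $E(R,B)=E$. The lift $\mb G$ of $\mb G_0$ is classified by a map of thickenings $\rho\colon U\to R$. Taking $A=k[\epsilon]$ in Theorem~\ref{thm:lurie}(a) identifies $T_x(U)$ with the space of first-order deformations of the fiber of $\mb G$ at $x$, which has dimension $h-1$. The linear map $\rho^*\colon T_x(R)\to T_x(U)$ sends $t$ to the class of $t^*\mb G$. It is injective by (\ref{eq:nontrivial}), and hence bijective. By Lemma~\ref{lem:rings}, $\rho$ identifies $(U,\mb G_U)$ with $(R,\mb G)$.

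Thus $\pi_0E\cong R$, the formal group of $E$ is $\mb G^{for}$, and $\pi_2E\cong\omega_{\mb G}\cong Q/I_RP$. This module is free on $e_h$. By weak periodicity its generator is a unit of $\pi_*E$, so $E$ is even-periodic.

Finally, a morphism $(g,\phi)$ carries $J$ into $J'$, because $g$ preserves topological nilpotence. Hence $(R,B)\mapsto(R_0,\mb G_0)$ is a functor, and so is its composite with Lurie's construction. The map $E(R,B)\to E(R',B')$ induces the map of universal deformations lying over $(R_0,\mb G_0)\to(R_0',\mb G_0')$. The pair consisting of $g$ and the isomorphism $g^*\mb G\cong\mb G'$ is also such a map, so the two agree by the uniqueness in Theorem~\ref{thm:lurie}(a).
\end{proof}

Restricting to the objects under a fixed $(R,B)$ gives functoriality in the form stated in \cite{lawson}. We did not need to know that $g$ is \'etale, nor to compare the two maps to projective space.

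\begin{exam}
Lawson's basic example is the completion $R$ of $\mb Z[u_1,\ldots,u_{h-1}]$ at $(p,u_1)$, with a matrix form $B$ whose reduction $C$ satisfies
\[
Ce_j=e_{j+1}\quad(j<h),\qquad Ce_h=e_1+u_{h-1}e_2+\cdots+u_1e_h.
\]
Here $\Phi=[1:u_{h-1}:\cdots:u_1]$ is \'etale. Modulo $p$, the first column of $H$ is $-(u_{h-1},\ldots,u_1)^T$ and the other columns are $e_1,\ldots,e_{h-2}$. Consider a tangent vector $u_i\mapsto c_i+\epsilon t_i$, where $c_1=0$. The vector in the proof of Proposition~\ref{prop:key} is $y=(1,c_{h-1},\ldots,c_2)^T$, and
\[
Hy=-\epsilon\,(t_{h-1},\ldots,t_1)^T.
\]
So $Hy$ records the whole tangent vector, even at points where the formal height of $\mb G$ is less than $h$. Theorem~\ref{thm:main} gives an $E_\infty$ ring with homotopy $R[u^{\pm1}]$, where $|u|=2$.
\end{exam}

\end{document}
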